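\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\begin{document}

\begin{center}
{\Large\bf Lepton-universal $b\to s\ell\ell$ anomalies from real scalar dark matter,\\[3pt] with $B_s$ mixing postponed to two loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $b\to s\ell\ell$ data now favor a lepton-universal shift $\Delta C_9\simeq-0.9$.
Box diagrams containing a dark matter (DM) particle have been limited by $B_s$ mixing and by direct detection.
We relax both limits by taking the DM to be a real scalar, and by coupling the leptons to its vector-like quark partner instead of to the DM itself.
The $B_s$ mixing box then cancels for all masses, while the $b\to s\ell\ell$ box survives.
We prove that the real singlet is the only choice with this cancellation when the quarks couple to one scalar and one fermion multiplet, in any gauge representations.
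We calculate the leading, two-loop mixing amplitude in closed form. It is 20 to 30 times smaller than the box of a complex scalar.
With mediators at $1.8$ TeV and DM at $1.1$ TeV we obtain a universal $\Delta C_9=-0.86$, with $\Delta C_{10}$ between $0$ and $0.17$, for a $4\%$ change of $\Delta m_s$.
The same couplings give an annihilation rate of the thermal size and a nucleon cross section an order of magnitude below the LZ limit, provided the Higgs portal is small.
\end{abstract}

\section{Introduction}

Recent LHCb and CMS measurements have confirmed the deviations from the Standard Model (SM) in $b\to s\mu\mu$ decays \cite{LHCbang,CMS}.
The ratios $R_K$ and $R_{K^*}$, however, now agree with lepton universality \cite{RK}.
We describe these decays by
\begin{equation}
{\cal H}_{\rm eff}=-g_{\rm SM}\,(\bar s_L\gamma_\mu b_L)\left[C_9\,\bar\ell\gamma^\mu\ell+C_{10}\,\bar\ell\gamma^\mu\gamma_5\ell\right]+{\rm h.c.},
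\quad
g_{\rm SM}=\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha}{4\pi}.
\label{Heff}
\end{equation}
A recent global fit with universal coefficients finds the best-fit shifts \cite{CK}
\begin{equation}
(\Delta C_9,\Delta C_{10})=(-0.87,\ 0.24),
\label{fit}
\end{equation}
preferred over the SM by $5.4\sigma$.
Hadronic effects may still be responsible \cite{Ciuchini}. Here we ask whether a dark sector can be.

A universal shift of this size is hard to generate.
The known options are $Z'$ bosons and photon penguins with a tau or charm loop, and $B_s$ mixing obstructs a full explanation in them \cite{CK}.
For example, the diquark model of Ref.~\cite{diquark} reaches $\Delta C_9\simeq-0.5$.
A universal $Z'$ must also satisfy LEP \cite{Greljo}.

Another option is a box diagram of new scalars and fermions \cite{Gripaios,Arnan16,Arnan19}, one of which can be the DM.
Kawamura, Okawa and Omura \cite{KOO} studied a complex scalar $X$ coupled to a vector-like quark $Q'$ and a vector-like lepton $L'$.
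After imposing the relic density, direct detection, LHC and $B_s$ mixing constraints, they reached $\Delta C_9^\mu=-\Delta C_{10}^\mu\simeq-0.3$.
The survey of Ref.~\cite{Arcadi} found DM models with $\Delta C_9^\mu=-\Delta C_{10}^\mu\simeq-0.5$, typically with muon couplings of $2$ to $3$.
These solutions affect muons only, which the present $R_K$ disfavors.
In the latest study with a complex scalar, meson mixing and rare decays remain the leading constraints on the quark couplings \cite{Kolay}.

The two main obstacles in Ref.~\cite{KOO} have one origin, the vector current of $X$.
This current appears twice in the mixing box, and once in the photon and $Z$ exchange with nuclei.
A real scalar has no such current, and its mixing box is known to cancel against the crossed box \cite{Arnan16,Arnan19,Salam}.
But if the leptons couple to the same real scalar, the $b\to s\ell\ell$ box cancels too \cite{Arnan16,Arcadi}.

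We avoid this by coupling the leptons to $Q'$.
The $b\to s\ell\ell$ box then contains only one DM line and has no crossed partner.
The mixing amplitude starts at two loops, and its size decides whether the mechanism works.
Ref.~\cite{Salam} estimates the terms left over by the one-loop cancellation, but we know of no calculation of the two-loop amplitude.
That calculation, Eqs.~(\ref{C1}) and (\ref{Jclosed}), is our main technical result.

Section~\ref{setup} defines the model and Sec.~\ref{lhc} fixes the spectrum.
Section~\ref{flavor} treats flavor physics and Sec.~\ref{dm} treats the DM.
We summarize in Sec.~\ref{summary}.
All numbers are evaluated from analytic formulae. No simulation or fit is performed.

\section{Setup}
\label{setup}

The new fields are listed in Table~\ref{fields}. They are odd under a $Z_2$ symmetry, and the SM fields are even.
The lightest one is the real scalar $S$, which is the DM.

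\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline\hline
Field & Type & SU(3)$_c$ & SU(2)$_L$ & U(1)$_Y$\\ \hline
$S$ & real scalar & $\bf1$ & $\bf1$ & $0$\\
$Q'$ & Dirac fermion & $\bf3$ & $\bf2$ & $1/6$\\
$\Phi_L^i$ & complex scalar & $\bf3$ & $\bf1$ & $2/3$\\
$\Phi_R^i$ & complex scalar & $\bf3$ & $\bf2$ & $7/6$\\ \hline\hline
\end{tabular}
\caption{The $Z_2$-odd fields. The index $i=e,\mu,\tau$ is lepton flavor.}
\label{fields}
\end{table}

The Yukawa interactions are
\begin{equation}
-{\cal L}_Y=\lambda_j\,S\,\overline{Q'_R}\,q_L^j+y_L\,\Phi_L^i\,\overline{Q'_R}\,\ell_L^i+y_R\,\overline{Q'_L}\,\Phi_R^i\,e_R^i+{\rm h.c.}
\label{LY}
\end{equation}
We use the down-quark mass basis and set $\lambda_d=0$, as in Ref.~\cite{KOO}.
The up-type couplings are $\lambda_{u_k}=V_{ks}^*\lambda_s+V_{kb}^*\lambda_b$, and we write $\bar\lambda^2=|\lambda_s|^2+|\lambda_b|^2$.

We assume that the lepton sector conserves CP, and that its ${\rm U}(3)_\ell\times{\rm U}(3)_e$ symmetry is broken only by the SM Yukawa matrix.
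The couplings $y_{L,R}$ are then universal and lepton flavor is conserved.
The cubic term $\Phi_R^\dagger H\Phi_L$ is proportional to the lepton Yukawa matrix, so it gives no chirally enhanced dipole.
We neglect the quartic couplings of $\Phi_{L,R}$ to $H$ and $S$.
The Higgs portal $\frac12\lambda_{HS}S^2|H|^2$ is discussed in Sec.~\ref{dd}.

We denote the mass of $Q'$ by $M$, give $\Phi_L$ and $\Phi_R$ a common mass $m_\Phi$, and define
\begin{equation}
a=m_S^2/M^2,\qquad b=m_\Phi^2/M^2 .
\end{equation}

The quantum numbers of $(S,Q',\Phi_L)$ appear in the classifications of Refs.~\cite{Arnan16,Arcadi}, in the latter as model ${\cal F}_{\rm IIB}$.
That model was not among those analyzed in Ref.~\cite{Arcadi}.
The mixing formulae of both papers include a crossed box only when the field shared by quarks and leptons is self-conjugate.
In our model the shared field is $Q'$, and the self-conjugate field couples to quarks alone.

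\section{Direct searches at the LHC}
\label{lhc}

The colored states are pair produced and decay as $Q'\to qS$ and $\Phi\to\bar\ell qS$.
The signals are third-generation quarks and missing energy, with or without leptons.
For one vector-like quark decaying to a bottom quark and a scalar, Ref.~\cite{Kolay} finds an exclusion that extends at most to about $1.6$ TeV, depending on the DM mass.

Our model has more colored states, so we choose a heavier spectrum,
\begin{equation}
M=m_\Phi=1.8\TeV,\qquad a=0.4\quad(m_S=1.14\TeV).
\label{masses}
\end{equation}
Going from $1.6$ to $1.8$ TeV lowers the pair cross section by roughly a factor of three.
This compensates for the second component of $Q'$ and the nine scalars.
The large DM mass also softens the signal.

We have not recast the searches, but the flavor results do not depend on the exact limit.
Suppose that all masses, and all squared Yukawa couplings, are multiplied by a common factor.
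The mixing amplitude and the box coefficients below scale as (coupling)$^4/M^2$, so they are unchanged apart from the running of the gauge couplings.
A spectrum heavier by $10\%$ requires couplings larger by $5\%$.

We take $\lambda_s^*\lambda_b/(V_{tb}V_{ts}^*)$ to be real and positive, with $|\lambda_s\lambda_b|=0.8$, and study two cases:
\begin{equation}
{\rm(A)}\quad y_L=2.1,\ y_R=1.9;\qquad\qquad{\rm(B)}\quad y_L=2.3,\ y_R=1.7 .
\label{cases}
\end{equation}
The relic density will determine $|\lambda_b|$ within the range
\begin{equation}
1.2\le|\lambda_b|\le1.7 .
\label{window}
\end{equation}
All constraints are checked over this whole range.

\section{Flavor physics}
\label{flavor}

We use $|V_{tb}V_{ts}|=0.0411$ and $\alpha(m_b)=1/133$, so that $128\pi^2|g_{\rm SM}|=1.025\TeV^{-2}$.
At the scale $M$ we take $g_s^2=1.05$, $g^2=0.40$ and $g'^2=0.13$.

The matching is done in Euclidean space, at zero external momenta and in the unbroken electroweak phase.
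The propagator of $Q'$ is $(-i\slashed p+M)/(p^2+M^2)$, and $\int_p$ means $\int d^4p/(2\pi)^4$.
For each open fermion line we write the tree-level action ${\cal S}_n$ with $n$ boson legs.
Joining two lines gives the effective action $-\frac12\langle{\cal S}_n^2\rangle$, whose density is ${\cal H}_{\rm eff}$.

\subsection{$B_s$--$\overline{B_s}$ mixing}

The only operator generated is
\begin{equation}
{\cal H}^{\Delta B=2}_{\rm eff}=C_1\,(\bar s_L\gamma_\mu b_L)(\bar s_L\gamma^\mu b_L)+{\rm h.c.}
\end{equation}

\paragraph{One loop.}
A line that turns $b$ into $s$ and carries two scalar legs gives
\begin{equation}
{\cal S}_2=i\lambda_s^*\lambda_b\int_p S(-p)S(p)\,\frac{\bar s_L\slashed p\,b_L}{p^2+M^2}=0,
\label{S2}
\end{equation}
since the integrand is odd in $p$.
Radiative corrections to the line do not change this, because $\slashed p$ times a function of $p^2$ is the only chirality-conserving structure.

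For a complex scalar, $S(-p)$ is replaced by $X^\dagger(p)$ and nothing cancels. One finds
\begin{equation}
C_1^X=\frac{(\lambda_s^*\lambda_b)^2}{128\pi^2M^2}\,I(a),\qquad
I(a)=\int_0^\infty\!\frac{t^2\,dt}{(t+a)^2(t+1)^2}=\frac{1+a}{(1-a)^2}+\frac{2a\ln a}{(1-a)^3}.
\label{C1X}
\end{equation}
This agrees with Ref.~\cite{KOO} and checks our sign and normalization.

\paragraph{Uniqueness of the cancellation.}
\emph{Let $q_L$ couple to one irreducible scalar multiplet $\phi$ and one irreducible fermion multiplet $\Psi$, each degenerate in mass, through a single Yukawa structure with $\lambda_s\lambda_b\neq0$.
The one-loop $C_1$ vanishes for all masses if and only if $\phi$ is a real gauge singlet.}

To prove this, let $\Gamma:q\otimes\phi\to\Psi$ be the invariant tensor and let $\Pi=\Gamma^\dagger\Gamma$.
Take all four quarks to have the same color.
Let $P$ be the diagonal block of $\Pi$ for the down-type component of that color. It is a nonzero positive matrix acting on $\phi$.
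The Wick contractions multiply Eq.~(\ref{C1X}) by $\Tr P^2$ for complex $\phi$, and by
\begin{equation}
\Tr P^2-\Tr PP^T=\tfrac12\Tr(P-P^T)^2
\label{real}
\end{equation}
for real $\phi$.
The first factor is positive.
If $\Psi$ is Majorana, $\phi$ must be complex and there is an additional crossed box. It needs two fermion mass insertions and vanishes as $m_\Psi\to0$, so it cannot cancel the first term identically.

There remains a real $\phi$. For a singlet, $P$ is a number and (\ref{real}) vanishes.
Otherwise, choose a simple gauge factor under which $\phi$ is charged, with antisymmetric generators $T_\phi^A$.
By Schur's lemma, the partial trace obeys $\Tr_\phi(\Pi T^A_\phi)=c\,T_q^A$.
Contracting with $T_q^A$ shows that $c$ is a positive multiple of the combination of quadratic Casimirs $C_\Psi-C_q-C_\phi$.
\begin{itemize}
\item For SU(2) spin $j\geq1$, this combination is $j$ or $-j-1$.
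\item For the real SU(3) representation $(n,n)$ with $n\geq1$, $\Psi$ is $(n+1,n)$, $(n-1,n+1)$ or $(n,n-1)$. The combination is $n$, $-1$ or $-n-2$.
\end{itemize}
Hence $c\ne0$.
The SU(2) generator $T_q^3$ and the SU(3) generator $T_q^8$ have no vanishing diagonal entry, so $\Tr(PT^A_\phi)\neq0$ for the corresponding $A$.
Since $T_\phi^A$ is antisymmetric, $P\neq P^T$. The matrix $P-P^T$ is Hermitian, so (\ref{real}) is positive. This completes the proof.

\paragraph{Two loops.}
Consider a two-loop diagram in which both lines change flavor through $\lambda$. Each line has at least two $S$ vertices.
If each line has a loop of its own, the diagram is a product of two penguins and has dimension eight.
Otherwise one line is a tree with two or three boson legs.
With two legs it vanishes by Eq.~(\ref{S2}).
With three legs, both loops are used up and the other line is also a tree.
Two of the legs are $S$. The third must be a gauge boson, since $H$ is forbidden by hypercharge and $\Phi$ or $S$ by $Z_2$.

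Thus the whole amplitude comes from the exchange of two scalars and one gauge boson.
Let their incoming momenta be $p$, $p'$ and $k=-p-p'$, and let $D=p^2+M^2$, $D'=p'^2+M^2$.
The gauge boson attaches to the incoming quark, to $Q'$, or to the outgoing quark.
When $S(p)$ is absorbed first, these three diagrams give
\begin{equation}
t_\mu=-\frac{\slashed p'\slashed k\gamma_\mu}{D'k^2}-\frac{\slashed p'\gamma_\mu\slashed p+M^2\gamma_\mu}{DD'}-\frac{\gamma_\mu\slashed k\slashed p}{Dk^2}.
\end{equation}
We add the term with $p\leftrightarrow p'$ and use
$\slashed a\slashed b\slashed c+\slashed c\slashed b\slashed a=2[(a\cdot b)\slashed c+(b\cdot c)\slashed a-(a\cdot c)\slashed b]$.
The sum is $-2H_{\mu\nu}\gamma_\nu$, where
\begin{equation}
H_{\mu\nu}=\frac{(W\cdot k)\delta_{\mu\nu}+k_\mu W_\nu-W_\mu k_\nu}{k^2}
+\frac{p_\mu p'_\nu+p'_\mu p_\nu+(M^2-p\cdot p')\delta_{\mu\nu}}{DD'}
\label{H}
\end{equation}
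and $W=p/D+p'/D'$.
For a gauge field $A^A_\mu$ with coupling $g_V$, the action of the line is
\begin{equation}
{\cal S}_3=-ig_V\lambda_s^*\lambda_b\int_p\int_{p'}S(p)S(p')A^A_\mu(k)\,H_{\mu\nu}\;\bar s_LT^A\gamma_\nu b_L .
\end{equation}

Put $x=p^2$, $x'=p'^2$, $z=k^2$ and $r=(x-x')/z$.
Then $DD'\,W\cdot k=-M^2z-\frac12z(x+x')+\frac12(x-x')^2$, and the mass drops out of the numerator of Eq.~(\ref{H}):
\begin{equation}
H_{\mu\nu}=\frac{N_{\mu\nu}}{DD'},\qquad
N_{\mu\nu}=\frac z2(r^2-1)\delta_{\mu\nu}+(1-r)p_\mu p'_\nu+(1+r)p'_\mu p_\nu .
\label{N}
\end{equation}
Since $k\cdot p=-z(1+r)/2$ and $k\cdot p'=-z(1-r)/2$, we have $k_\mu N_{\mu\nu}=0$.
The result is therefore independent of the gauge.

The tensor $H$ is even under reversal of all momenta.
The two contractions of the scalars now add, and averaging the Lorentz indices gives
\begin{equation}
{\cal H}_{\rm eff}=\frac{g_V^2}{4}(\lambda_s^*\lambda_b)^2\,(\bar s_LT^A\gamma_\mu b_L)^2
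\int_p\int_{p'}\frac{N_{\rho\sigma}N_{\rho\sigma}}{z\,(x+m_S^2)(x'+m_S^2)D^2D'^2}.
\label{twoloop}
\end{equation}
The integrand is non-negative and the integral will turn out to be finite.
No subtraction or evanescent operator is needed.

The color factor is $\frac12-\frac16=\frac13$ after a Fierz transformation.
The $W^3$ and $B$ exchanges give $\frac14$ and $\frac1{36}$. The gauge couplings thus enter through
\begin{equation}
\kappa=\frac{g_s^2}{3}+\frac{g^2}{4}+\frac{g'^2}{36}\simeq0.455 .
\end{equation}

Squaring Eq.~(\ref{N}) gives
\begin{equation}
N_{\rho\sigma}N_{\rho\sigma}=(x+x')^2-2(x-x')^2+\frac{z^2}{2}+\frac{(x-x')^4}{2z^2}.
\end{equation}
For $x>x'$, the four-dimensional angular averages are $\langle z\rangle=x+x'$, $\langle z^{-1}\rangle=1/x$ and $\langle z^{-3}\rangle=1/(x-x')^3$. Hence
\begin{equation}
\left\langle N_{\rho\sigma}N_{\rho\sigma}/z\right\rangle=6x'-x'^2/x .
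\end{equation}
Using $\int_p=\int x\,dx/16\pi^2$ and rescaling by $M^2$, we obtain
\begin{equation}
\boxed{\;C_1=\frac{(\lambda_s^*\lambda_b)^2}{128\pi^2M^2}\;\frac{\kappa}{8\pi^2}\,J(a)\;}
\label{C1}
\end{equation}
with
\begin{equation}
J(a)=\int_0^\infty\!dx\int_0^\infty\!dx'\,\rho(x)\rho(x')\left(6x_<-\frac{x_<^2}{x_>}\right),\qquad
\rho(x)=\frac{x}{(x+a)(x+1)^2}.
\label{Jint}
\end{equation}
Here $x_<$ and $x_>$ are the smaller and larger of $x,x'$.
This form shows that $J$ is finite, positive and decreasing in $a$.

To evaluate it, write $J=6J_1-J_2$ for the two terms, and set $\epsilon=1-a$, $u=1/(1+x)$ and $L=\ln(1-\epsilon u)$. Then
\begin{equation}
\int_x^\infty\rho(t)\,dt=\frac u\epsilon+\frac{aL}{\epsilon^2},\qquad
\int_x^\infty\frac{\rho(t)}{t}\,dt=-\frac{L+\epsilon u}{\epsilon^2}.
\end{equation}
The integral $J_1$ is the integral over $x$ of the square of the first expression.
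With $\int_0^1du\,L/u=-\Li(\epsilon)$ and $\int_0^1du\,L^2/u^2=2\epsilon\Li(\epsilon)-a\ln^2a$, we find
\begin{equation}
J_1=\int_0^1du\left(\frac1\epsilon+\frac{aL}{\epsilon^2u}\right)^2=\frac{1-2a\Li(\epsilon)}{\epsilon^2}-\frac{a^3\ln^2a}{\epsilon^4}.
\end{equation}
For $J_2$ we use the decomposition
\[
\frac{(1-u)^3}{u^2(1-\epsilon u)}=\frac1{u^2}-\frac{2+a}{u}+\frac1\epsilon-\frac{a^3}{\epsilon(1-\epsilon u)},
\]
which gives
\begin{align}
J_2&=-\frac2{\epsilon^2}\int_0^1du\,\frac{(1-u)^3(L+\epsilon u)}{u^2(1-\epsilon u)}\nonumber\\
&=\frac{2}{\epsilon^2}\left[\epsilon+\frac52+\frac{2a\ln a}{\epsilon}-\frac{a^3\ln^2a}{2\epsilon^2}-(2+a)\Li(\epsilon)\right].
\end{align}
The final result is
\begin{equation}
\boxed{\;J(a)=\frac{1}{(1-a)^2}\left[2a-1+(4-10a)\Li(1-a)-\frac{4a\ln a}{1-a}-\frac{5a^3\ln^2a}{(1-a)^2}\right]\;}
\label{Jclosed}
\end{equation}
Its limits are $J(0)=2\pi^2/3-1$ and $J(1)=13/4$. Both also follow by direct integration of Eq.~(\ref{Jint}).
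Table~\ref{funcs} compares the result with the complex-scalar box.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline\hline
$a$ & $J(a)$ & $I(a)$ & $C_1^X/C_1$\\ \hline
$0$ & $5.58$ & $1$ & $31$\\
$0.4$ & $4.16$ & $0.495$ & $21$\\
$1$ & $3.25$ & $0.333$ & $18$\\ \hline\hline
\end{tabular}
\caption{Loop functions and suppression of the mixing amplitude, for $\kappa=0.455$.}
\label{funcs}
\end{table}

Equation~(\ref{C1}) is the complete two-loop term of dimension six and of fourth order in $\lambda$.
External momenta add one-loop terms of order $m_b^2/M^2$ relative to $C_1^X$, which are negligible.
There are also diagrams in which one flavor change comes from the CKM matrix.
By power counting, their size relative to the SM amplitude is $|\lambda_s\lambda_b/V_{ts}|\,m_t^2/(16\pi^2M^2)\simeq10^{-3}$.

\paragraph{The bound.}
At the top mass, $|C_1^{\rm SM}|=G_F^2M_W^2|V_{tb}V_{ts}|^2S_0/4\pi^2=8.7\times10^{-5}\TeV^{-2}$, with $S_0=2.32$.
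Running from $M$ multiplies $C_1$ by $[\alpha_s(M)/\alpha_s(m_t)]^{2/7}=0.93$.
For the spectrum (\ref{masses}), $|C_1|=5.9\times10^{-6}|\lambda_s\lambda_b|^2\TeV^{-2}$, and
\begin{equation}
\delta\equiv\frac{\Delta m_s}{\Delta m_s^{\rm SM}}-1=0.062\,|\lambda_s\lambda_b|^2 .
\label{delta}
\end{equation}
The mixing phase is unchanged by our choice of the phase of $\lambda_s^*\lambda_b$.

The prediction $\Delta m_s^{\rm SM}=18.23\pm0.63\ {\rm ps}^{-1}$ and the measurement $17.765\pm0.006\ {\rm ps}^{-1}$ \cite{Albrecht} require $\delta\le0.047$ at $2\sigma$.
This is three times stricter than the $14\%$ allowed in Ref.~\cite{KOO}.
It gives $|\lambda_s\lambda_b|\le0.87$. Our value $0.8$ gives $\delta=0.040$, where a complex scalar would give $\delta=0.83$.

\subsection{The $b\to s\ell\ell$ transitions}

The relevant lines now have one $S$ leg and one $\Phi$ leg.
The line that turns a lepton into $s$ contains
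\[
\frac{\lambda_s^*\,\bar s_L(-iy_L\slashed p\,\ell_L+My_R\ell_R)}{p^2+M^2},
\]
with the corresponding $\Phi$ attached to each term.
The line that turns $b$ into a lepton has the conjugate form and the same momentum $p$.
The two bosons are distinct, so there is only one contraction:
\begin{equation}
{\cal H}_{\rm eff}=\lambda_s^*\lambda_b\int_p
\frac{\frac14p^2y_L^2(\bar s_L\gamma_\mu\ell_L)(\bar\ell_L\gamma^\mu b_L)-M^2y_R^2(\bar s_L\ell_R)(\bar\ell_Rb_L)}{(p^2+M^2)^2(p^2+m_S^2)(p^2+m_\Phi^2)} .
\end{equation}
Fierz transformations bring the two terms to the form $(\bar s_L\gamma_\mu b_L)(\bar\ell_{L,R}\gamma^\mu\ell_{L,R})$, with factors $1$ and $-\frac12$.
The two chiralities therefore add in $C_9$ and subtract in $C_{10}$. For every lepton flavor,
\begin{equation}
\Delta C_9=-\frac{\lambda_s^*\lambda_b\,(y_L^2F+y_R^2G)}{128\pi^2g_{\rm SM}M^2},\qquad
\Delta C_{10}=\frac{\lambda_s^*\lambda_b\,(y_L^2F-y_R^2G)}{128\pi^2g_{\rm SM}M^2},
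\label{C9}
\end{equation}
where
\begin{equation}
\{F,\,G\}=\int_0^\infty\frac{\{t^2,\,2t\}\,dt}{(t+1)^2(t+a)(t+b)}.
\end{equation}
These boxes belong to the general class treated in Ref.~\cite{Arnan19}.

For $b=1$ we have $G=(1-a^2+2a\ln a)/(1-a)^3$ and $F=(1-aG)/2$. At $a=0.4$ this gives $F=0.401$ and $G=0.495$. Therefore
\begin{equation}
(\Delta C_9,\Delta C_{10})=(-0.86,\ 0.00)\ \ \text{in case (A)},\qquad(-0.86,\ 0.17)\ \ \text{in case (B)},
\label{result}
\end{equation}
close to the best fit (\ref{fit}).
A small $\Delta C_{10}$ requires $y_L\simeq y_R$. This is a choice of parameters, but it need only hold to a few tens of percent.

The penguins do not modify this result.
In the formulae of Ref.~\cite{Arnan16} their prefactor is $\sqrt2|\lambda_s\lambda_b|/(8G_F|V_{tb}V_{ts}|M^2)=0.09$, and the loop functions are below $0.2$.
Including the charge $-1/3$, the shifts of $C_7$, $C_8$ and $C_9$ are all below $0.01$.
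There is no $b\to s\nu\bar\nu$ box, because $\Phi_L$ connects neutrinos only to the up-type component of $Q'$.

We now check the other observables.
The $K$ and $B_d$ mixing amplitudes vanish for $\lambda_d=0$.
The $D$ mixing amplitude is Eq.~(\ref{C1}) with $\lambda_s^*\lambda_b\to\lambda_u^*\lambda_c$.
It is largest at $|\lambda_b|=1.2$, where $|\lambda_u|=0.15$ and $|\lambda_c|=0.60$.
There $|C_1^D|\simeq5\times10^{-8}\TeV^{-2}$, and $V_{ub}$ induces $|{\rm Im}\,C_1^D|\simeq2.5\times10^{-9}\TeV^{-2}$.
The limits are $2.7\times10^{-7}\TeV^{-2}$ \cite{Arnan16} and about $10^{-8}\TeV^{-2}$ \cite{Carrasco}, respectively.

Boxes with two $\Phi$ lines do not cancel, and they generate four-lepton operators.
For $b=1$ every loop function equals $1/3$.
Including the color and isospin multiplicities,
\begin{align}
{\cal H}_{4\ell}=\frac{1}{128\pi^2M^2}\Big[\,&y_L^4(\bar\ell_L^i\gamma_\mu\ell_L^j)(\bar\ell_L^j\gamma^\mu\ell_L^i)
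+2y_R^4(\bar e_R^i\gamma_\mu e_R^j)(\bar e_R^j\gamma^\mu e_R^i)\nonumber\\
&+2y_L^2y_R^2(\bar\ell_L^i\gamma_\mu\ell_L^i)(\bar e_R^j\gamma^\mu e_R^j)\Big].
\label{4l}
\end{align}
In the LEP normalization $4\pi/\Lambda^2$, the LL, RR and LR scales are $(36,31,40)$ TeV in case (A) and $(30,39,41)$ TeV in case (B).
The strongest LEP limits apply when all chiralities contribute equally, and they are $20$ to $25$ TeV \cite{LEP}. Both cases are allowed.

The first operator in Eq.~(\ref{4l}) also increases the muon-decay constant, by
\begin{equation}
\frac{\delta G_F}{G_F}=\frac{\sqrt2}{4G_F}\frac{y_L^4}{64\pi^2M^2}=2.9\times10^{-4}\ {\rm(A)},\qquad4.1\times10^{-4}\ {\rm(B)}.
\end{equation}
This lowers $M_W$ by $5$ and $7$ MeV, and raises $\sin^2\theta_{\rm eff}$ by $1.0\times10^{-4}$ and $1.4\times10^{-4}$.
Each shift is smaller than the error of the corresponding world average, $13$ MeV for $M_W$ and $1.6\times10^{-4}$ for the LEP/SLD mixing angle \cite{PDG}.
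They are nevertheless large enough to make electroweak precision data the most sensitive indirect test of the lepton couplings.
The muon $g-2$ changes by less than $10^{-10}$ according to the formulae of Ref.~\cite{Arnan16}.

\section{Consequences for DM physics}
\label{dm}

The leptons do not couple to $S$.
At leading order the DM physics is therefore independent of $y_{L,R}$, and is that of a real scalar with a vector-like quark mediator \cite{Giacchino,Colucci}.

\subsection{Relic density}

The spectrum (\ref{masses}) has $M/m_S=1.58$, so coannihilation is negligible.
At threshold, the $t$- and $u$-channel diagrams for $SS\to q_i\bar q_j$ add up to
\[
\frac{\lambda_i^*\lambda_j\,\bar u_i(m_iP_L+m_jP_R)v_j}{M^2+m_S^2}.
\]
Only final states with a top quark matter. Summing over them for $m_t\ll m_S$,
\begin{equation}
(\sigma v)_0=\frac{3m_t^2|\lambda_t|^2\bar\lambda^2}{4\pi(M^2+m_S^2)^2}
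=2.65\times10^{-27}\,|\lambda_t|^2\bar\lambda^2\ {\rm cm^3/s},
\label{sv}
\end{equation}
where we used the running mass $m_t(2m_S)\simeq140$ GeV.
The observed abundance requires $\langle\sigma v\rangle\simeq2.2\times10^{-26}\ {\rm cm^3/s}$ \cite{Steigman}.

We write $\langle\sigma v\rangle=K(\sigma v)_0$, where $K$ includes the QCD corrections, three-body final states and higher partial waves.
We have not calculated $K$ in full.
In the limit of a heavy mediator, the QCD correction is $17\alpha_s/3\pi\simeq0.15$, and Higgs and Goldstone emission adds $m_S^2/(6\pi^2v^2)\simeq0.4$ with $v=246$ GeV.
We therefore estimate $K\simeq1.6$.

The precise value is not needed.
The relic condition is $|\lambda_t|^2\bar\lambda^2=8.3/K$.
As $|\lambda_b|$ crosses the range (\ref{window}) at fixed $|\lambda_s\lambda_b|=0.8$, the left side rises continuously from $2.8$ to $9.2$.
A solution thus exists for any $K$ between $0.9$ and $2.9$, and it leaves Eqs.~(\ref{delta}) and (\ref{result}) unchanged.
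For $K=1.6$ it is $|\lambda_b|\simeq1.45$, $|\lambda_s|\simeq0.55$.

The annihilation is $s$-wave. Dwarf galaxy limits reach the thermal rate only for DM masses up to about $100$ GeV \cite{Fermi}, far below $m_S$.

\subsection{Direct detection}
\label{dd}

The photon, $Z$ and tree-level vector amplitudes that limit the model of Ref.~\cite{KOO} vanish for a real scalar.
The scalar, twist-two and gluon operators remain.
With $\Delta=M^2-m_S^2$, their known coefficients \cite{Hisano,Giacchino} give
\begin{equation}
\sigma_{\rm SI}=\frac{m_N^4f^2}{\pi m_S^2},\qquad
f=\sum_q|\lambda_q|^2\left(\frac{3m_S^2}{4\Delta^2}\,x_q+s_q\right),
\end{equation}
\begin{equation}
s_{u,d,s}=\frac{2M^2-m_S^2}{4\Delta^2}f_{Tq}-\frac{f_{TG}}{27\Delta},\qquad
s_{c,b,t}=\frac{m_S^2}{54\Delta^2}f_{TG}.
\end{equation}
Here $x_q$ is the momentum fraction of $q$ and $\bar q$ at the scale $M$, and $f_{Tq}$ and $f_{TG}$ are the usual mass fractions of the nucleon.
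Quark masses are neglected compared with $M-m_S$.

To obtain an upper limit we add all terms in absolute value.
We use the generous inputs $x_{s,c,b,t}\le0.07$, $x_u\le0.3$, $f_{Tq}\le0.06$ and $f_{TG}\le1$.
In the range (\ref{window}), $\sum_q|\lambda_q|^2=2\bar\lambda^2\le6.3$, $|\lambda_s|^2\le0.45$ and $|\lambda_u|^2\le0.023$.
The twist-two, heavy-quark and light-quark terms are then at most $0.12$, $0.04$ and $0.02\TeV^{-2}$. Hence
\begin{equation}
\sigma_{\rm SI}<3\times10^{-48}\ {\rm cm^2}.
\end{equation}
The LZ limit near $1$ TeV is about $3\times10^{-47}\ {\rm cm^2}$ \cite{LZ}.

The Higgs portal alone gives $\sigma_{\rm SI}\simeq7\times10^{-45}\lambda_{HS}^2\ {\rm cm^2}$.
The limit is satisfied, for either sign of the interference, if the low-energy coupling obeys $|\lambda_{HS}|\lesssim0.04$.
This coupling is a free parameter, but top loops change it by $3y_t^2|\lambda_t|^2/4\pi^2\simeq0.1$ per unit of $\ln\mu^2$.
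A mild cancellation is therefore needed.

\subsection{The anomalies and the DM together}

At fixed mass ratios, eliminating $\lambda_s\lambda_b$ between Eqs.~(\ref{C1}) and (\ref{C9}) gives
\begin{equation}
\Delta C_9=-0.86\left(\frac{\delta}{0.04}\right)^{1/2}\left(\frac{1.8\TeV}{M}\right)\frac{y_L^2F+y_R^2G}{3.56}.
\end{equation}
The relic density fixes the ratio $\lambda_b/\lambda_s$, which does not enter this relation.
Table~\ref{compare} collects the results.
Its third column isolates the effect of the cancellation: at equal $\Delta m_s$, masses and lepton couplings, a real scalar gives a shift $4.5$ times larger than a complex one.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline\hline
 & Ref.~\cite{KOO} & (A), complex scalar & (A) & (B)\\ \hline
Leptons affected & $\mu$ & all & all & all\\
$M$ [TeV] & $1.1$ & $1.8$ & $1.8$ & $1.8$\\
$|\lambda_s\lambda_b|$ & $0.15$ & $0.18$ & $0.8$ & $0.8$\\
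$\delta$ & up to $0.14$ & $0.04$ & $0.04$ & $0.04$\\
$\Delta C_9$ & $\simeq-0.3$ & $-0.19$ & $-0.86$ & $-0.86$\\
$\Delta C_{10}$ & $\simeq0.3$ & $0.00$ & $0.00$ & $0.17$\\ \hline\hline
\end{tabular}
\caption{Comparison with complex scalar DM. Only $B_s$ mixing is imposed in the third column.}
\label{compare}
\end{table}

The cost is a sizable quark coupling.
The leading term in its running is $16\pi^2\,d\bar\lambda/d\ln\mu=15\bar\lambda^3$.
This term alone gives a Landau pole at $M\exp(8\pi^2/15\bar\lambda^2)$, which is $10$ to $30$ TeV in the range (\ref{window}).
The model needs a completion near that scale.
Higher-order corrections to $C_1$ and $\Delta C_9$ are expected at the level $12\bar\lambda^2/16\pi^2\simeq15$--$25\%$.
They would shift the required couplings by about $10\%$, and they cannot spoil Eq.~(\ref{S2}).

\section{Summary}
\label{summary}

We have shown that a DM loop can give the lepton-universal shift $\Delta C_9\simeq-0.9$ preferred by the present data.
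Starting from the model of Ref.~\cite{KOO}, we made the DM real and attached the leptons to the vector-like quark.
The first change removes the one-loop mixing amplitude and the vector scattering on nuclei.
The second keeps the $b\to s\ell\ell$ box.

Among quark couplings with one scalar and one fermion multiplet, only a real singlet cancels the mixing box for all masses.
The leading amplitude that remains is given by Eqs.~(\ref{C1}) and (\ref{Jclosed}).
It has the same sign as the complex-scalar box and is 20 to 30 times smaller.
With the appropriate $\kappa$, the same formula gives $K$, $D$ and $B$ mixing in any model with one real scalar and one vector-like quark multiplet coupled to quarks of one chirality.

Earlier ways of reducing $B_s$ mixing in box models include a Majorana fermion \cite{Arnan16}, right-handed quark couplings \cite{Arnan19} and a family symmetry \cite{GPR}.
These rely on relations among masses or couplings.
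The cancellation used here follows from Bose symmetry alone.

The mixing amplitude and the Wilson coefficients are complete at their leading orders.
The LHC compatibility is an estimate based on published limits, and the relic density is obtained within the stated range of $K$.
The model also requires a small Higgs portal and a completion at a few tens of TeV.

The explanation can be tested.
It predicts $R_K\simeq R_{K^*}\simeq1$, no box contribution to $b\to s\nu\bar\nu$, and an increase of $\Delta m_s$ by a few percent.
It also predicts four-lepton contact interactions at $30$ to $40$ TeV, a decrease of $M_W$ by $5$ to $7$ MeV, and colored states near $2$ TeV that decay to heavy quarks, leptons and missing energy.

\begin{thebibliography}{99}
\bibitem{LHCbang} LHCb Collaboration, arXiv:2512.18053.
\bibitem{CMS} CMS Collaboration, arXiv:2411.11820.
\bibitem{RK} LHCb Collaboration, arXiv:2212.09152.
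\bibitem{CK} A.~Crivellin and M.~Kirk, arXiv:2610.22490.
\bibitem{Ciuchini} M.~Ciuchini et al., arXiv:2607.03531.
\bibitem{diquark} A.~Crivellin and M.~Kirk, arXiv:2309.07205.
\bibitem{Greljo} A.~Greljo, J.~Salko, A.~Smolkovi\v{c} and P.~Stangl, arXiv:2212.10497.
\bibitem{Gripaios} B.~Gripaios, M.~Nardecchia and S.~A.~Renner, arXiv:1509.05020.
\bibitem{Arnan16} P.~Arnan, L.~Hofer, F.~Mescia and A.~Crivellin, arXiv:1608.07832.
\bibitem{Arnan19} P.~Arnan, A.~Crivellin, M.~Fedele and F.~Mescia, arXiv:1904.05890.
\bibitem{KOO} J.~Kawamura, S.~Okawa and Y.~Omura, arXiv:1706.04344.
\bibitem{Arcadi} G.~Arcadi, L.~Calibbi, M.~Fedele and F.~Mescia, arXiv:2103.09835.
\bibitem{Kolay} L.~Kolay, R.~Mandal, M.~Mitra, D.~Pradhan and S.~Saha, arXiv:2609.09120.
\bibitem{Salam} Q.~M.~U.~Salam, arXiv:2610.15911.
\bibitem{Albrecht} J.~Albrecht, F.~Bernlochner, A.~Lenz and A.~Rusov, arXiv:2402.04224.
\bibitem{Carrasco} N.~Carrasco et al., arXiv:1403.7302.
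\bibitem{LEP} ALEPH, DELPHI, L3, OPAL and LEP Electroweak Working Group, arXiv:1302.3415.
\bibitem{PDG} S.~Navas et al. (Particle Data Group), Phys.\ Rev.\ D {\bf110} (2024) 030001.
\bibitem{Giacchino} F.~Giacchino, A.~Ibarra, L.~Lopez Honorez, M.~H.~G.~Tytgat and S.~Wild, arXiv:1511.04452.
\bibitem{Colucci} S.~Colucci et al., arXiv:1804.05068.
\bibitem{Steigman} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, arXiv:1204.3622.
\bibitem{Fermi} Fermi-LAT Collaboration, arXiv:1503.02641.
\bibitem{Hisano} J.~Hisano, R.~Nagai and N.~Nagata, arXiv:1502.02244.
\bibitem{LZ} LZ Collaboration, arXiv:2410.17036.
\bibitem{GPR} B.~Grinstein, S.~Pokorski and G.~G.~Ross, arXiv:1809.01766.
\end{thebibliography}

\end{document}
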